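# A short proof of rigidity for localized quiver Hecke categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park localized the category $\mathscr C_w$ of quiver Hecke modules at its frozen determinantial modules. They proved that the result is left rigid, and later that it is rigid. We give a short proof of these theorems, including the general construction of the localization, in every symmetrizable type and over any field. The braiding and the coevaluation both come from multiplying a Mackey filtration by one central element. This also gives a formula for the left dual of every module.

## 1. Introduction

### 1.1. Statements

We write tensor products by juxtaposition, composition by a dot, and an object for its identity morphism. A *left dual* of $Y$ is an object $L$ with morphisms $LY\to\mathbf 1$ and $\mathbf 1\to YL$ satisfying the zigzag identities.

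The following notions are from [KKOP1]. Let $\mathcal T$ be a monoidal category, linear over a commutative ring $\mathbf k$. A *braider* is an object $C$ with natural, possibly non-invertible, morphisms $b_X=b^C_X:CX\to XC$ such that
$$b_{\mathbf 1}=\mathrm{id},\qquad b_{XY}=(Xb_Y)\cdot(b_XY).$$
A product of braiders is a braider, with $b^{CC'}_X=(b^C_XC')\cdot(Cb^{C'}_X)$. A family $(C_i)$ of braiders is *real commuting* if all $b^{C_i}_{C_i}$ and $b^{C_j}_{C_i}\cdot b^{C_i}_{C_j}$ are invertible scalars.

In the graded variant, $\mathcal T=\bigoplus_\lambda\mathcal T_\lambda$ has a central invertible shift $q$. For $X\in\mathcal T_\lambda$ the target of $b_X$ is $q^{\phi(\lambda)}XC$, with $\phi$ additive. A real commuting family with $C_i\in\mathcal T_{\lambda_i}$ must also satisfy $\phi_i(\lambda_j)+\phi_j(\lambda_i)=0$. As usual, we suppress associativity constraints and the canonical isomorphisms that move powers of $q$ or cancel an invertible object against its inverse.

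A monoidal functor $F$ *inverts* a braider $C$ if the object $F(C)$ and all the morphisms $F(b_X)$ are invertible.

**Theorem A.** *For any real commuting family of braiders in $\mathcal T$, graded or not, there is a monoidal functor $\Phi:\mathcal T\to\widetilde{\mathcal T}$ that inverts them all. Every other such functor factors through $\Phi$, uniquely up to unique isomorphism. If $\mathcal T$ is abelian with exact tensor product, then so is $\widetilde{\mathcal T}$, and $\Phi$ is exact.*

Now let $\mathbf k$ be a field. Let $R(\beta)$, $\beta\in Q_+$, be the quiver Hecke algebras of a symmetrizable Kac–Moody algebra $\mathfrak g$ with index set $I$, with arbitrary parameters and the usual generators $e(\nu),x_k,\tau_k$. Put $R_n=\bigoplus_{\mathrm{ht}\,\beta=n}R(\beta)$, and say that $R_n$-modules have *height* $n$. Let $\mathscr R$ be the category of finite-dimensional graded modules, with convolution as tensor product.

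For a dominant weight $\Lambda$, put
$$a_k=a_k^\Lambda=\sum_\nu x_k^{\langle h_{\nu_k},\Lambda\rangle}e(\nu).$$
A module of height $n$ is *$\Lambda$-cyclotomic* if $n=0$ or $a_n$ kills it. The $x_k$ have positive degree, so every object of $\mathscr R$ is $\Lambda$-cyclotomic for large $\Lambda$.

Fix a Weyl group element $w$ with a reduced expression $s_{i_1}\cdots s_{i_\ell}$. A *word of $M$* is a $\nu$ with $e(\nu)M\ne0$. The category $\mathscr C_w$ consists of those $M\in\mathscr R$ for which
$$\alpha_{\nu_1}+\dots+\alpha_{\nu_k}\in\mathrm{span}_{\mathbb R_{\ge0}}(\Delta_+\cap w\Delta_-)$$
for every word $\nu$ of $M$ and every $k$. It is closed under subquotients, extensions, products and restriction to initial strands.

The *determinantial module* $C_\Lambda=\mathsf M(w\Lambda,\Lambda)$ is the simple $\Lambda$-cyclotomic $R(\Lambda-w\Lambda)$-module, which is unique up to shift. Put $C_i=C_{\Lambda_i}$.

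Only the letters $i_1,\dots,i_\ell$ occur in $\mathscr C_w$, and $C_i=\mathbf 1$ for every other $i$. Discarding the other letters changes neither $\mathscr C_w$ nor its localization. So, as in [KKOP1, §5.3], we assume $I=\{i_1,\dots,i_\ell\}$. Put $\rho=\sum_{i\in I}\Lambda_i$.

Let $L(j)$ be the simple $R(\alpha_j)$-module. A braider in $\mathscr R$ is *non-degenerate* if $b_{L(j)}\neq0$ for all $j$.

**Theorem B.**

1. *Each $C_i$ has a non-degenerate graded braider structure in $\mathscr R$, unique up to rescaling by a character of the root lattice, with $\phi_i(\beta)=-(w\Lambda_i+\Lambda_i,\beta)$. The $C_i$ lie in $\mathscr C_w$ and form a real commuting family. The map $b^{C_i}_X$ is an isomorphism for $X\in\mathscr C_w$.*

*Write $\Phi:\mathscr R\to\widetilde{\mathscr R}_w$ and $\mathscr C_w\to\widetilde{\mathscr C}_w$ for the localizations at this family.*

2. *$\Phi$ sends each simple module to a simple object or to zero. It kills no nonzero object of $\mathscr C_w$.*
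3. *If $Y\in\mathscr R$ is $\Lambda$-cyclotomic of height $n$, then $\Phi(Y)$ has the left dual*
$$\Phi(C_\Lambda)^{-1}\,\Phi\bigl(\mathrm{HOM}_{R_n}(Y,C_\Lambda)\bigr).$$
*Here $R_n$ acts on the last $n$ strands of $C_\Lambda$, and the graded Hom space is a module over the remaining strands. It is zero if $C_\Lambda$ has height less than $n$.*
4. *$\widetilde{\mathscr R}_w$ is rigid, and $\widetilde{\mathscr R}_{w^{-1}}$ is monoidally equivalent to $\widetilde{\mathscr R}_w^{\,\mathrm{rev}}$, the category with reversed tensor product.*
5. *$\widetilde{\mathscr C}_w\to\widetilde{\mathscr R}_w$ is an equivalence. In particular, $\widetilde{\mathscr C}_w$ is rigid.*

### 1.2. Previous work

Theorem A is due to Kashiwara, Kim, Oh and Park [KKOP1, §2]. It extends the case of central objects treated in [KKK, Appendix A].

Parts (1) and (2) of Theorem B, the equivalence in (5), and left rigidity are proved in [KKOP1, §§4–5]. That paper also obtains right duals for simple objects, and for all objects when $w$ is the longest element. Its proof constructs affinizations of determinantial modules and develops their R-matrices. It gets centrality from cuspidal decompositions and quantum minors, left duals from an inductive calculation with the modules $R(\alpha_i)/(x_1^l)$, and right duals from the T-system.

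Part (4) was proved in [KKOP2], using these results and a theory of generalized determinantial modules. Rigidity can now also be deduced from [KKOP1] and a lemma of Etingof and Penneys, by which rigidity passes from simple objects to objects of finite length ([EP]; see [SY, Theorem A.2]). Both routes rest on the proof in [KKOP1], and we know of no other.

### 1.3. What is new

The contribution is the proof. It uses no affinizations, renormalized R-matrices, cuspidal modules, quantum minors or T-systems, and it quotes no result of [KKOP1] or [KKOP2]. Its inputs are the three standard facts stated in §3.

Two statements appear to be new. Every cyclotomic module, simple or not, is a braider by a closed formula (Proposition 3). And part (3) gives the left dual of every module; for $Y=R(\alpha_i)/(x_1^l)$ and $\Lambda=l\Lambda_i$ it recovers the dual found in [KKOP1, Theorem 4.12]. Both follow from Lemma 2. For Theorem A, a change of variable removes all scalars and shifts before the construction begins.

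Borrowed ideas are credited where they are used. We do not reprove two further results of [KKOP1] that the theorems above do not need: the existence of affinizations and the 6-periodicity in finite type.

## 2. Localization: proof of Theorem A

### 2.1. Reduction to one braider

This step follows the idea of [KKOP1, Lemma 2.8]. For members $C,C',E$ of the family, the morphisms
$$b^{CC'}_{CC'}=(Cb^C_{C'}C')\cdot(b^C_C\,b^{C'}_{C'})\cdot(Cb^{C'}_CC'),$$
$$b^E_{CC'}\cdot b^{CC'}_E=(Cb^E_{C'})\cdot\bigl((b^E_C\cdot b^C_E)C'\bigr)\cdot(Cb^{C'}_E)$$
are invertible scalars, and likewise $b^{CC'}_E\cdot b^E_{CC'}$. So replacing $C,C'$ by $CC'$ gives another real commuting family.

A functor that inverts $C$ and $C'$ inverts $CC'$. Conversely, suppose that $F$ inverts $CC'$. By naturality, $b^C_{C'}$ is an isomorphism of braiders up to shift, so $F$ also inverts $C'C$. Hence $F(C)$ and $F(C')$ are invertible. The formulas for $b^{CC'}_X$ and $b^{C'C}_X$ then show that $F(b^C_X)$ and $F(b^{C'}_X)$ have inverses on both sides.

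Thus a finite family may be replaced by its product $C$, with $b_C=\kappa\in\mathbf k^\times$. Infinite families are treated in §2.5.

### 2.2. Removing the scalar and the shifts

Let $\sigma(X)=q^{\phi(\lambda)}X$ for $X\in\mathcal T_\lambda$, and let $\sigma=\mathrm{id}$ in the ungraded case. This is a monoidal automorphism that fixes $C$ and commutes with $b$.

Let $\mathcal T^\sharp$ be the disjoint union of copies $\mathcal Tt^a$ of $\mathcal T$, for $a\in\mathbb Z$, with tensor product
$$(Xt^a)(Yt^{a'})=X\sigma^a(Y)\,t^{a+a'}.$$
Put
$$D=Ct^{-1},\qquad r_{Xt^a}=\kappa^a\,b_{\sigma^{-1}X}\,t^{a-1}.$$
Then $r_U:DU\to UD$ is an ungraded braider structure in $\mathcal T^\sharp$, and $r_D=\mathrm{id}$. Write $r^n_U:D^nU\to UD^n$ for the braider structure of $D^n$. We shall force $D\cong\mathbf 1$.

### 2.3. The construction

An *arrow* $U\rightsquigarrow V$ of type $(m,n)$ is a morphism $f:D^mU\to VD^n$ of $\mathcal T^\sharp$. If $g:V\rightsquigarrow W$ has type $(m',n')$, put
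$$g*f=(gD^n)\cdot(D^{m'}f).$$
This composition is associative and unital, and types add. The morphism $r_U$ is an arrow $U\rightsquigarrow U$ of type $(1,1)$, and its $n$-th power is $r_U^n$.

Since $r_D=\mathrm{id}$, naturality of $r$ with respect to $f$ reads $(r_VD^n)\cdot(Df)=(fD)\cdot(D^mr_U)$. That is,
$$r_V*f=f*r_U.\tag{2.1}$$
Let $\widetilde{\mathcal T}$ be the quotient of the category of arrows by the relations $r_U=\mathrm{id}_U$. By (2.1),
$$\mathrm{Hom}_{\widetilde{\mathcal T}}(Xt^a,Yt^{a'})=\varinjlim_{m-n=a-a'}\mathrm{Hom}_{\mathcal T}\bigl(C^m\sigma^{-m}(X),\,YC^n\bigr),\tag{2.2}$$
with transition maps $f\mapsto r*f$. Up to normalization, these are the Hom spaces of [KKOP1].

To define the tensor product, put
$$Z\triangleright f=(Zf)\cdot(r^m_ZU),\qquad f\triangleleft Z=(Vr^n_Z)\cdot(fZ).$$
Both operations preserve $*$, by the interchange law in $\mathcal T^\sharp$, and they commute with each other. By the braider axiom they are associative in $Z$ and send $r_U$ to $r_{ZU}$ and $r_{UZ}$. So they descend to $\widetilde{\mathcal T}$.

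For $g:U'\rightsquigarrow V'$ of type $(m',n')$, expanding the definitions and interchanging the two middle factors gives
$$(V\triangleright g)*(f\triangleleft U')=\bigl(V(g*r^n)\bigr)\cdot\bigl((r^{m'}*f)U'\bigr),$$
$$(f\triangleleft V')*(U\triangleright g)=\bigl(V(r^n*g)\bigr)\cdot\bigl((f*r^{m'})U'\bigr).$$
These agree by (2.1). Hence $\widetilde{\mathcal T}$ is monoidal. The arrows of type $(0,0)$ give a monoidal functor $\mathcal T^\sharp\to\widetilde{\mathcal T}$; let $\Phi$ be its restriction to $\mathcal T$.

Read $\mathrm{id}_D$ as an arrow $\theta:D\rightsquigarrow\mathbf 1$ of type $(0,1)$, and also as an arrow $\mathbf 1\rightsquigarrow D$ of type $(1,0)$. The two composites are $r_{\mathbf 1}$ and $r_D$, so $\theta$ is an isomorphism in $\widetilde{\mathcal T}$. By the definition of $*$, the class of any arrow $f$ is
$$[f]=(V\theta^{\otimes n})\cdot f\cdot(\theta^{\otimes m}U)^{-1},\tag{2.3}$$
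where on the right $f$ is read as having type $(0,0)$.

Now $\theta t:C\to t$ shows that $\Phi(C)$ is invertible. Taking $f=r_{\sigma X}$ in (2.3) shows that $\theta t$ turns $\Phi(b_X)$ into the identity of $tX=\sigma(X)t$. So $\Phi$ inverts $C$.

### 2.4. The universal property

Let $F$ invert $C$, and put $c=F(C)$. The maps $F(b_X)$ give an isomorphism of monoidal functors $cF(-)c^{-1}\cong F\sigma$. Its positive and negative iterates make $F^\sharp(Xt^a)=F(X)c^a$ a monoidal functor on $\mathcal T^\sharp$, with $F^\sharp(D)=\mathbf 1$.

The endomorphism $F^\sharp(r_U)$ of $F^\sharp(U)$ is multiplicative in $U$. It is the identity for $U\in\mathcal T$ by construction, and for $U=D=Ct^{-1}$ because $r_D=\mathrm{id}$. So it is the identity for $U=t^{\pm1}$, and then for all $U$. Therefore $[f]\mapsto F^\sharp(f)$ is a well-defined monoidal functor $\widetilde F$ extending $F$.

If $G$ is another extension, then $G(\theta t):c\to G(t)$ determines isomorphisms $\widetilde F(Xt^a)\cong G(Xt^a)$, and no other choice is possible. They are monoidal by the last paragraph of §2.3, and natural by (2.3).

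### 2.5. Exactness and infinite families

Suppose that $\mathcal T$ is abelian with exact tensor product. Since $C\cong t$, any two objects of $\widetilde{\mathcal T}$ are isomorphic to objects with the same power of $t$. So direct sums exist.

Filtered colimits are exact, so (2.2) shows that $\Phi$ preserves kernels and cokernels. By (2.3), every morphism of $\widetilde{\mathcal T}$ is isomorphic to one of the form $\Phi(f)t^a$. It therefore has a kernel and a cokernel, its coimage maps isomorphically to its image, and tensoring preserves its kernel and cokernel.

For an infinite family, take the filtered 2-colimit of the localizations at finite subfamilies, along the functors given by §2.4. It inherits the universal property. In the abelian case the transition functors are exact, by the same description of morphisms, so it inherits the exactness statements too. ∎

### 2.6. A criterion for duality

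**Lemma 1.** *In a monoidal category, let $\eta:P\to YK$ and $\varepsilon:KY\to Q$ be morphisms, with $P$ and $Q$ invertible. Suppose that*
$$z_Y=(Y\varepsilon)\cdot(\eta Y)\quad\text{and}\quad z_K=(\varepsilon K)\cdot(K\eta)$$
*are isomorphisms. Then $L=Q^{-1}K$ is a left dual of $Y$.*

*Proof.* Let $\zeta=Q^{-1}z_KP^{-1}:L\to KP^{-1}$. Put $\mathrm{ev}=Q^{-1}\varepsilon$ and $\mathrm{coev}=(Y\zeta^{-1})\cdot(\eta P^{-1})$. The zigzag on $L$ is $\zeta^{-1}\cdot\zeta=\mathrm{id}$. Hence the zigzag $p$ on $Y$ satisfies
$$(pL)\cdot\mathrm{coev}=(Y\,\mathrm{ev}\,L)\cdot(YL\,\mathrm{coev})\cdot\mathrm{coev}=\mathrm{coev}.$$
So $(pK)\cdot\eta=\eta$, which gives $(pQ)\cdot z_Y=z_Y$. Thus $p=\mathrm{id}$. ∎

## 3. Standard facts about quiver Hecke algebras

From now on all maps are homogeneous and we omit grading shifts. This is harmless for duality, since Lemma 1 allows $P$ to be a shift of $Q$. A subalgebra $R_k\subset R_N$ acts on the first $k$ strands unless we say otherwise.

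**(F1) Shuffles and the Mackey filtration** ([KL, Propositions 2.16, 2.18]; the underlying basis theorem for arbitrary parameters is [R, Theorem 3.7]). Let $X$ and $M$ have heights $n$ and $m$, and put $N=n+m$. Then
$$XM=\bigoplus_u\tau_u(X\boxtimes M),$$
where $u$ runs over the shuffles, that is, the minimal representatives of $S_N/(S_n\times S_m)$.

For $r\le m$, let $G_r=G_r(X,M)=R_{N-r}(X\boxtimes M)$. This is the part of the sum in which $u$ fixes the last $r$ positions. As an $R_{N-r}$-module, it is the product of $X$ with the restriction of $M$ to its first $m-r$ strands. Put $G_r=0$ for $r>m$. We use three cases of the Mackey filtration.

* **(a)** Let $\omega$ be the longest shuffle. There is an $R_m\otimes R_n$-linear surjection $XM\to M\boxtimes X$ sending $\tau_\omega(x\boxtimes v)$ to $v\boxtimes x$. Its kernel $J$ is generated by the spaces $\tau_d(X\boxtimes M)$, for the minimal double coset representatives $d\neq\omega$. Each such $d$ leaves the last strand of $M$ in position $N$.
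* **(b)** If $n\ge1$, then $XM=G_1+R_{N-1}\tau_{N-1}\cdots\tau_n(X\boxtimes M)$, and
$$a_N\tau_{N-1}\cdots\tau_n(x\boxtimes v)\equiv\tau_{N-1}\cdots\tau_n(a_nx\boxtimes v)\pmod{G_1}.$$
* **(c)** The exact functor $E_iM=e(i,*)M$, which removes an initial letter $i$, induces a derivation of the Grothendieck ring at $q=1$.

**(F2) Simple modules** ([KL, §3.2]; the arguments do not depend on the parameters). Every endomorphism of a simple module $S$ is a scalar. If $p$ is maximal with $E_i^pS\ne0$, then $[E_i^pS]=p!\,[S']$ at $q=1$ for a simple module $S'$. The data $i,p,S'$ determine $S$.

**(F3) Cyclotomic categorification** ([KK, Theorem 6.2], used only at $q=1$). The rational Grothendieck group of $\Lambda$-cyclotomic modules is the irreducible $\mathfrak g$-module $V(\Lambda)$. The $R(\beta)$-modules span the weight space $\Lambda-\beta$, and $E_i$ acts as $e_i$.

We also use two elementary remarks. First, since the $x_k$ are nilpotent, every object of $\mathscr R$ is a quotient of a sum of products of modules $R(\alpha_j)/(x_1^l)$. Every simple module is a quotient of a product of modules $L(j)$.

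Second, reversing words and sending $x_k\mapsto x_{n+1-k}$, $\tau_k\mapsto-\tau_{n-k}$ defines an involution of $R_n$. It gives a monoidal equivalence $\psi:\mathscr R\to\mathscr R^{\mathrm{rev}}$.

## 4. Braiders and duals from one element

Keep the notation of (F1), and put
$$A=a_{m+1}\cdots a_N.$$
This element is symmetric in the last $n$ strands, so it is central in $R_m\otimes R_n$.

**Lemma 2.**

1. *If $M$ is $\Lambda$-cyclotomic, then $AJ=0$.*
2. *If $X$ is $\Lambda$-cyclotomic, then $a_{N-r}G_r\subset G_{r+1}$ for $0\le r<n$. Hence $A$ maps $XM$ into $G_n$.*

*Proof.* (1) The element $a_N$ commutes with each $\tau_d$ in (F1a), and it kills $X\boxtimes M$. So the central element $A$ kills a generating set of $J$.

(2) For $r=0$ this is (F1b). For $0<r\le m$, apply that case to $X$ and the restriction of $M$ to its first $m-r$ strands. For $r>m$ there is nothing to prove. ∎

The first part gives the braiding, and the second gives the coevaluation.

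**Proposition 3.** *A $\Lambda$-cyclotomic $R(\gamma)$-module $M$ is a graded braider, with $\phi(\beta)=-(2\Lambda-\gamma,\beta)$ and*
$$b^M_X(v\boxtimes x)=A\,\tau_\omega(x\boxtimes v).\tag{4.1}$$
*Here $X$ may be infinite-dimensional. If $M'$ is $\Lambda'$-cyclotomic, then $MM'$ is $(\Lambda+\Lambda')$-cyclotomic, and its braider structure (4.1) is the product of those of $M$ and $M'$.*

For $X=R(\alpha_i)$, this is the first map in the exact sequence of Kang and Kashiwara [KK, §4]. One can picture (4.1) using the red strands of Webster [W].

*Proof.* By Lemma 2(1), multiplication by $A$ induces an $R_m\otimes R_n$-linear map
$$M\boxtimes X\cong XM/J\longrightarrow XM.$$
Inducing to $R_N$ gives (4.1). Naturality, the unit axiom and the degree are clear from the formula.

Write $A\tau$ and $A'\tau'$ for the elements defining $b_X$ and $b_Y$. Then $(Xb_Y)\cdot(b_XY)$ sends $v\boxtimes x\boxtimes y$ to $A\tau A'\tau'(x\boxtimes y\boxtimes v)$. The elements $\tau$ and $A'$ involve disjoint strands, so this equals $AA'\tau\tau'(x\boxtimes y\boxtimes v)=b_{XY}(v\boxtimes x\boxtimes y)$.

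Next consider $MM'$. If both heights are positive, then $a^\Lambda$ on the last strand maps $MM'$ into $G_1(M,M')$, by Lemma 2(2). The element $a^{\Lambda'}$ on the last strand kills that subspace. So $MM'$ is $(\Lambda+\Lambda')$-cyclotomic. This is also clear if one height is zero.

Finally, write $A\tau$ and $A'\tau'$ for the elements defining $b^M_X$ and $b^{M'}_X$. The product braider sends $v\boxtimes v'\boxtimes x$ to
$$A'\tau'(Az\boxtimes v'),\qquad z=\tau(x\boxtimes v).$$
Regard $Z=XM$ as an $R_n$-module through its last $n$ strands. Linearity of $b^{M'}_Z$ over $R_n$ lets us move $A$ across $A'\tau'$, onto the last $n$ strands of $XMM'$. The result is (4.1) for $MM'$ and $\Lambda+\Lambda'$. ∎

**Proposition 4.** *Let $C,Y\in\mathscr R$ be $\Lambda$-cyclotomic, with $Y$ of height $n$. Give $C$ the braider structure (4.1), and suppose that $b_C=\kappa\in\mathbf k^\times$. Put $K=\mathrm{HOM}_{R_n}(Y,C)$, with $R_n$ acting on the last $n$ strands of $C$. If a monoidal functor $F$ inverts $C$, then $F(C)^{-1}F(K)$ is a left dual of $F(Y)$.*

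*Proof.* Let $\varepsilon:KY\to C$ be the degree-zero map $k\boxtimes y\mapsto k(y)$.

For $Z\in\mathscr R$, the decompositions
$$ZK=\bigoplus_u\tau_u(Z\boxtimes K),\qquad G_n(Z,C)=\bigoplus_u\tau_u(Z\boxtimes C)$$
run over the same shuffles. These $\tau_u$ commute with the action of the last $n$ strands. Hence $ZK\cong\mathrm{HOM}_{R_n}(Y,G_n(Z,C))$. In other words:

> $(*)$ A module map $g:XY\to ZC$ with $g(X\boxtimes Y)\subset G_n(Z,C)$ equals $(Z\varepsilon)\cdot(fY)$ for a unique module map $f:X\to ZK$.

By (4.1) and Lemma 2(2), this applies to $g=b_Y$. We obtain $\eta:C\to YK$ with
$$(Y\varepsilon)\cdot(\eta Y)=b_Y.\tag{4.2}$$

Now let $f=(\varepsilon K)\cdot(K\eta)\cdot b_K:CK\to CK$. Using (4.2), the braider axiom and naturality, in that order, we get
$$(C\varepsilon)\cdot(fY)=(\varepsilon C)\cdot(Kb_Y)\cdot(b_KY)=(\varepsilon C)\cdot b_{KY}=b_C\cdot(C\varepsilon)=\kappa\,(C\varepsilon).$$
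Uniqueness in $(*)$ gives
$$(\varepsilon K)\cdot(K\eta)\cdot b_K=\kappa.\tag{4.3}$$
By (4.2) and (4.3), $F$ makes both zigzags invertible. Apply Lemma 1. ∎

## 5. Determinantial modules

We use the method of extremal words, as in [Kl, §2.8]. Let $\mathbf p=(p_1,\dots,p_\ell)\in\mathbb Z_{\ge0}^\ell$, and let $M$ have height $\sum p_k$. Put $M_0=M$ and $M_k=E_{i_k}^{p_k}M_{k-1}$. Call $\mathbf p$ *extremal for $M$* if $E_{i_k}M_k=0$ for all $k$ and $M_\ell\ne0$. Its *multiplicity* is $\dim M_\ell/\prod p_k!$.

**Lemma 5.** *If $\mathbf p$, $\mathbf p'$ and $\mathbf p+\mathbf p'$ are extremal for simple modules $S$, $S'$ and $T$ respectively, then $T$ occurs exactly once as a composition factor of $SS'$.*

*Proof.* By (F2) and induction on $\ell$, a sequence is extremal for at most one simple module, and it has multiplicity one there. The $E_i$ are exact, so the multiplicity of an extremal sequence of any module counts the occurrences of that simple module. By (F1c) and induction on $k$,
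$$[(SS')_k]=\prod_{j\le k}\binom{p_j+p_j'}{p_j}\,[S_k]\,[S'_k],$$
and $E_{i_k}$ kills this class. So $\mathbf p+\mathbf p'$ is extremal for $SS'$ with multiplicity one. ∎

For any weight $\lambda$, define $\mathbf p(\lambda)$ by $p_k(\lambda)=\langle h_{i_k},s_{i_{k+1}}\cdots s_{i_\ell}\lambda\rangle$. This is linear in $\lambda$. By (F3), $[C_\Lambda]$ is an extremal vector of weight $w\Lambda$. So, by $\mathfrak{sl}_2$-theory, $\mathbf p(\Lambda)$ is extremal for $C_\Lambda$. All $p_k(\rho)$ are positive, so every letter of $I$ occurs in the words of $C_\rho$.

Let $\overline C=\mathsf M(w^{-1}\rho,\rho)$ be the analogue of $C_\rho$ for $w^{-1}$.

**Lemma 6.** *Let $\Lambda$ and $\mu$ be dominant.*

1. *$C_\Lambda\in\mathscr C_w$.*
2. *$C_\Lambda C_\mu\cong C_{\Lambda+\mu}$ as braiders.*
3. *If $\mu-w^{-1}\rho$ is dominant, then $C_{\mu-w^{-1}\rho}$ is a composition factor of $C_\mu\,\psi(\overline C)$.*

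*Proof.* (1) If a word of $C_\Lambda$ begins with $\nu_1,\dots,\nu_k$, then $e_{\nu_k}\cdots e_{\nu_1}[C_\Lambda]\neq0$. The root spaces $\mathfrak g_\alpha$ with $\alpha\in\Delta_+\cap w\Delta_+$ kill $[C_\Lambda]$. By the Poincaré–Birkhoff–Witt theorem, $\alpha_{\nu_1}+\dots+\alpha_{\nu_k}$ is a sum of roots in $\Delta_+\cap w\Delta_-$.

(2) By Proposition 3, the product is $(\Lambda+\mu)$-cyclotomic. By (F3), all its composition factors are $C_{\Lambda+\mu}$. By Lemma 5, there is only one. The braider structures agree by Proposition 3.

(3) By Lemma 5 it suffices to show that $\mathbf p=\mathbf p(-w^{-1}\rho)$ is extremal for $\psi(\overline C)$. We have
$$p_k=\langle h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\rho\rangle.$$
These are the extremal exponents of $\overline C$ for the expression $w^{-1}=s_{i_\ell}\cdots s_{i_1}$. So $i_\ell^{p_\ell}\cdots i_1^{p_1}$ is a word of $\overline C$, which says that $\psi(\overline C)_\ell\ne0$.

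If $E_{i_k}\psi(\overline C)_k\neq0$, then some word of $\overline C$ ends in $i_k^{p_k+1}i_{k-1}^{p_{k-1}}\cdots i_1^{p_1}$. Restricting to those last strands gives a nonzero $\rho$-cyclotomic module of weight $s_{i_k}\cdots s_{i_1}\rho-\alpha_{i_k}$. This weight is conjugate under the Weyl group to $\rho+s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, which is higher than $\rho$. That contradicts (F3). ∎

**Proposition 7.** *For $C=C_\Lambda$ and $X\in\mathscr C_w$, the map $b_X:CX\to XC$ is an isomorphism.*

*Proof.* The dimensions agree, so it suffices to prove surjectivity. Let $X\neq0$ be an $R(\beta)$-module of height $n$. We use induction on $n$, the case $n=0$ being trivial.

Let $X'\in\mathscr C_w$ be the restriction of $X$ to its first $n-1$ strands. The action of the last strand gives a module map $\pi:X'R_1\to X$, and
$$b_X\cdot(C\pi)=(\pi C)\cdot(X'b_{R_1})\cdot(b_{X'}R_1).$$
By induction $b_{X'}$ is onto. So for all $x\in X$ and $c\in C$, the image of $b_X$ contains
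$$\bigl((\pi C)\cdot(X'b_{R_1})\bigr)(x\boxtimes c\boxtimes1)=a_N\tau_{N-1}\cdots\tau_n(x\boxtimes c),$$
where $N$ is the height of $XC$. The element $a_N$ commutes with $R_{N-1}$ and kills $G_1(X,C)$. By (F1b), it therefore kills the cokernel of $b_X$.

So the cokernel is $\Lambda$-cyclotomic, of weight $w\Lambda-\beta=w(\Lambda-w^{-1}\beta)$. Since $X\in\mathscr C_w$, we have $-w^{-1}\beta\in Q_+\setminus\{0\}$. Thus this is not a weight of $V(\Lambda)$, and the cokernel is zero by (F3). ∎

**Proof of Theorem B(1).** Give each $C_\Lambda$ the structure (4.1). Then $\phi_\Lambda(\beta)=-(w\Lambda+\Lambda,\beta)$, and invariance of the form gives
$$\phi_\Lambda(\mu-w\mu)+\phi_\mu(\Lambda-w\Lambda)=0.$$
By Lemma 6 and Proposition 7, each $b^{C_\Lambda}_{C_\mu}$ is an isomorphism of simple modules. By (F2), the $C_\Lambda$ form a real commuting family.

The module $C_\rho$ is a quotient of a product of modules $L(j)$ in which every $j$ occurs. If $b^{C_\Lambda}_{L(j)}$ were zero for some $j$, then $b^{C_\Lambda}_{C_\rho}$ would be zero. So the structure is non-degenerate.

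Uniqueness is needed only to identify our localization with that of [KKOP1]. Let $C=C_\Lambda$ and $X=R(\alpha_j)=\mathbf k[z]$. Let $H$ be the graded $\mathbf k[z]$-module of $\mathbf k[z]$-linear module maps $CX\to XC$. The projection in (F1a) gives a map
$$H\to\mathrm{END}(C\boxtimes X)=\mathbf k[z].$$
By Lemma 2(1), its kernel is killed by $z^{\langle h_j,\Lambda\rangle}$. Since $XC$ is free over $\mathbf k[z]$, the kernel is zero. So $H$ is free of rank at most one.

A non-degenerate braider structure, evaluated on the quotients $X/z^lX$, gives in the limit a homogeneous element of $H$ that is not divisible by $z$. This is a generator. Hence two such structures agree on all the $R(\alpha_j)/(z^l)$ after rescaling by a character. They then agree on products, sums and quotients of these modules, and so on all of $\mathscr R$. ∎

## 6. Rigidity: proof of Theorem B(2)–(5)

By §2.1 and Lemma 6(2), we may construct both localizations using the single braider $C_\rho$. The functor $\Phi$ inverts every $C_\Lambda$. Every object of $\widetilde{\mathscr R}_w$ has the form $\Phi(Y)t^a$, with $t\cong\Phi(C_\rho)$.

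**Proof of (2).** Let $0\neq X\in\mathscr C_w$. In the colimit (2.2), the identity of $\Phi(X)$ is represented by the maps $b^{C_{n\rho}}_X$. These are all nonzero by Proposition 7. So $\Phi(X)\neq0$.

Now let $S$ be simple, let $C=C_{n\rho}$, and let $Z\subset SC$ be a nonzero submodule. We claim that $Z$ contains the image of $b_S$. The argument is that of [KKKO, §3.1].

Since $b_C$ is a nonzero scalar, naturality for $Z\subset SC$ shows that $b_SC$ maps $CZ$ into $ZC$. Choose a basis $(c_j)$ of $C$ and a nonzero element $z=\sum_{u,j}\tau_u(s_{u,j}\boxtimes c_j)$ of $Z$. For every $c\in C$,
$$(b_SC)(c\boxtimes z)=\sum_{u,j}\tau_{1\times u}\bigl(b_S(c\boxtimes s_{u,j})\boxtimes c_j\bigr)\in ZC.$$
The permutations $1\times u$ are distinct shuffles for the product $(SC)C$. So (F1) gives $b_S(c\boxtimes s_{u,j})\in Z$. Thus $\{s\in S: b_S(C\boxtimes s)\subset Z\}$ is a nonzero submodule of $S$. It is all of $S$, which proves the claim.

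By (2.2), a nonzero morphism into $\Phi(S)$ is represented by a nonzero map $f:X\to SC$, for some $n$. The image of $f$ contains that of $b_S$, and $\Phi(b_S)$ is invertible. So $\Phi(f)$ is an epimorphism, and by (2.3) so is the given morphism. Hence $\Phi(S)$ is simple or zero. ∎

**Proof of (3).** Apply Proposition 4 with $C=C_\Lambda$ and $F=\Phi$. ∎

In particular, $\widetilde{\mathscr R}_w$ is left rigid.

**Proof of (4).** As in [KKOP2], we compare $w$ with $w^{-1}$. Consider the exact monoidal functor
$$F=\Phi\psi:\mathscr R\to\widetilde{\mathscr R}_w^{\,\mathrm{rev}}.$$
We show that it inverts $\overline C$, whose braider structure we denote by $\bar b$.

Choose $\mu$ as in Lemma 6(3). By (2), the object $\Phi(C_\mu)\Phi(\psi\overline C)$ is simple or zero. It has the nonzero invertible object $\Phi(C_{\mu-w^{-1}\rho})$ as a subquotient, so it is isomorphic to that object. Hence $F(\overline C)$ is invertible.

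Consequently, for simple $S$, the source and target of $F(\bar b_S)$ are both simple or both zero. So $F(\bar b_S)$ is an isomorphism as soon as it is nonzero or epic. Choose a surjection $\pi:L=L(\nu_1)\cdots L(\nu_n)\to S$. Naturality gives
$$F(\bar b_S)\cdot F(\overline C\pi)=F(\pi\overline C)\cdot F(\bar b_L).\tag{6.1}$$

First take $S=\overline C$. Then $\bar b_S$ is a nonzero scalar, by part (1) for $w^{-1}$, so (6.1) gives $F(\bar b_L)\neq0$. Every letter $j$ occurs in $L$. Hence every $F(\bar b_{L(j)})$ is nonzero, and so is an isomorphism.

For an arbitrary simple $S$, it follows that $F(\bar b_L)$ is an isomorphism. By (6.1), $F(\bar b_S)$ is epic, and so is an isomorphism. The five lemma extends this to all modules. Thus $F$ inverts $\overline C$.

Apply Proposition 4 to $F$ and the powers of $\overline C$. Every $F(Y)$ has a left dual in $\widetilde{\mathscr R}_w^{\,\mathrm{rev}}$. This says that every $\Phi(\psi Y)$ has a right dual in $\widetilde{\mathscr R}_w$. So $\widetilde{\mathscr R}_w$ is rigid.

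By Theorem A, $F$ extends to a monoidal functor $\widetilde{\mathscr R}_{w^{-1}}\to\widetilde{\mathscr R}_w^{\,\mathrm{rev}}$. Exchanging $w$ and $w^{-1}$ gives a functor in the other direction. Both composites extend $\psi^2=\mathrm{id}$, so they are isomorphic to identity functors. ∎

**Proof of (5).** The functor is fully faithful by (2.2).

The module $\mathrm{HOM}_{R_n}(Y,C_\Lambda)$ embeds in a finite sum of copies of the restriction of $C_\Lambda$ to its initial strands. By Lemma 6(1), it lies in $\mathscr C_w$. So by (3), the left dual of every object of $\widetilde{\mathscr R}_w$ lies in the essential image of $\widetilde{\mathscr C}_w$. By (4), every object has a right dual, and is therefore the left dual of some object. So the functor is essentially surjective. ∎
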